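\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={(\roman*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sh}{\mathcal{S}'_h}
\newcommand{\Hd}{\dot{\mathrm{H}}}
\newcommand{\Bd}{\dot{\mathrm{B}}}
\newcommand{\Lp}{\mathrm{L}}
\newcommand{\Dl}{\dot{\Delta}}
\newcommand{\Dt}{\widetilde{\Delta}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{On the interpolation of homogeneous Sobolev and Besov spaces:\\
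a scalar proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Gaudin's theorem on real and complex
interpolation of the homogeneous Sobolev and Besov spaces realized in
$\Sh(\R^n)$, for its full range of exponents.

The real identities come from one splitting of the frequencies. The two complex
identities are proved together, by Cauchy's formula for scalar functions and an
explicit holomorphic extension. We use no square function, no
Calder\'on--Zygmund theory and no interpolation identity for any other couple of
spaces. The only multiplier bound that goes beyond Young's inequality is proved
in an appendix by an integration by parts.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivations and earlier work}

Products and boundary values make little sense for distributions modulo
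polynomials. For this reason Bahouri, Chemin and Danchin \cite[Chapter~2]{BCD}
realize the homogeneous Besov spaces inside a space $\Sh$ of true distributions.
The price is that the spaces of high regularity are not complete. Gaudin
\cite{Gau24} extended the construction to Sobolev spaces of every real order.
His central result, \cite[Theorem~2.6]{Gau24}, on which his theory on the
half-space is built, consists of the identities
\begin{gather*}
(\Hd^{s_0,p},\Hd^{s_1,p})_{\theta,q}
=(\Bd^{s_0}_{p,q_0},\Bd^{s_1}_{p,q_1})_{\theta,q}=\Bd^{s}_{p,q},\\
[\Hd^{s_0,p_0},\Hd^{s_1,p_1}]_\theta=\Hd^{s,p_\theta},\qquad
[\Bd^{s_0}_{p_0,q_0},\Bd^{s_1}_{p_1,q_1}]_\theta=\Bd^{s}_{p_\theta,q_\theta}
\end{gather*}
on $\R^n$. One endpoint is assumed complete in the first line, and both in the
second, where also $q_\theta<+\infty$. We prove these identities in
Theorem~\ref{thm:main}, the first line without any completeness assumption.

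The proof in \cite{Gau24} transfers the problem to vector-valued spaces. It uses
the Littlewood--Paley theorem $\Hd^{s,p}=\dot{\mathrm F}^s_{p,2}$, a
vector-valued multiplier inequality, the interpolation of vector-valued $\ell^q$
and $\Lp^p$ spaces, and the reiteration and retraction theorems. The sequel
\cite[Section~2]{Gau23} treats $p=1,+\infty$ as well, and removes the
completeness assumption from the real identities in an additional step. Its
complex Besov identity is again obtained by retraction. For Sobolev spaces there
is a second classical route, through imaginary powers of the Laplacian; see
\cite[Section~1.15.3]{Tri78}, and \cite[Theorem~3.7]{BG25} for a recent account
for inhomogeneous spaces with $p$ fixed. This route normally quotes Mikhlin's
theorem, together with the interpolation of Lebesgue spaces when $p_0\neq p_1$,
and it leaves Besov spaces to a separate argument.

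None of these theorems is needed here. The proof has three parts.
\begin{itemize}
\item \textbf{Real interpolation.} We cut $u$ into its low and high
frequencies. Both pieces stay in $\Sh$, so completeness plays no role. This is
the classical computation of the $K$-functional, as in \cite{Pee76} and
\cite[Section~2.4.2]{Tri83}, and we claim no novelty for it.

\item \textbf{Complex interpolation.} We first restrict the frequencies to a
compact annulus. Every sum is then finite, and every distribution is a
continuous function. So Cauchy's formula can be applied point by point, no
duality is needed, and a Sobolev norm can be handled as a Besov norm with a
single block. The two scales thus share one proof. Pointwise estimates on the
strip go back to Calder\'on \cite{Cal64}, see also
\cite[Section~2.4.7]{Tri83}, and analytic families of operators to Stein
\cite{Ste56}. The holomorphic extension is Thorin's, in its form for mixed norms
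\cite{BP61}.

\item \textbf{Imaginary powers.} We deduce their boundedness from a bilinear
estimate for the heat semigroup, as Carbonaro and Dragi\v{c}evi\'c do in
\cite{CD17}. The estimate and the heat flow method are due to Petermichl,
Nazarov and Volberg \cite{PV02,NV04}. These works use a Bellman function adapted
to $p$. We replace it by the dilates of one convex function that does not depend
on $p$. The idea of integrating over dilates is borrowed from the theory of
martingale inequalities \cite{Ose12}.
\end{itemize}

\subsection{Notation and usual concepts}

The dimension is $n\ge1$. Function spaces are complex and are taken over $\R^n$.
We write $\nm{\cdot}_p$ for the norm of $\Lp^p$, $p'$ for the conjugate exponent,
and $m(\D)=\mathcal F^{-1}m\mathcal F$. In particular $|\D|^s=(-\Delta)^{s/2}$.
The constants in $\lesssim$ and $\sim$ depend only on $n$, the exponents,
$\theta$ and the function $\phi$ fixed below.

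For a compatible couple $(X_0,X_1)$ of normed spaces, $(X_0,X_1)_{\theta,q}$ is
normed by the $\Lp^q(\R_+,\mathrm dt/t)$-norm of $t^{-\theta}K(t,u)$, where
\[
K(t,u):=\inf\{\nm{u_0}_{X_0}+t\nm{u_1}_{X_1}\,:\,u=u_0+u_1\}.
\]
Let $S:=\{0<\operatorname{Re}z<1\}$. For a Banach couple, $\mathrm F(X_0,X_1)$
consists of the bounded continuous functions $f:\overline S\to X_0+X_1$,
holomorphic in $S$, such that $t\mapsto f(k+it)$ is bounded and continuous in
$X_k$ for $k=0,1$. Its norm is $\nm f_{\mathrm F}:=\sup_{k,t}\nm{f(k+it)}_{X_k}$.
The values $f(\theta)$, with the quotient norm, form a Banach space
$[X_0,X_1]_\theta$ \cite[Section~4.1]{BL76}. Its completeness is the only fact
that we take from interpolation theory.

\section{Homogeneous function spaces on the whole space}

\subsection{Definitions, elementary properties}

Let $\Sh$ be the space of all $u\in\mathcal S'$ such that
$\nm{\Theta(\lambda\D)u}_\infty\to0$ as $\lambda\to+\infty$, for every
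$\Theta\in\mathrm C_c^\infty$. Fix a radial non-negative
$\phi\in\mathrm C_c^\infty(B(0,4/3))$ equal to $1$ on $B(0,3/4)$. For $j\in\Z$
and $N\in\mathbb N$, put
\[
\dot S_j:=\phi(2^{-j}\D),\quad \Dl_j:=\dot S_{j+1}-\dot S_j,\quad
\Dt_j:=\Dl_{j-1}+\Dl_j+\Dl_{j+1},\quad P_N:=\sum_{|j|\le N}\Dl_j .
\]
By Young's inequality these operators are uniformly bounded on $\Lp^p$,
$1\le p\le+\infty$. They commute with $\Theta(\lambda\D)$, so they preserve
$\Sh$. The supports of the symbols give $\Dl_l\Dl_j=0$ for $|l-j|\ge2$,
$\Dt_j\Dl_j=\Dl_j$, and
\begin{equation}\label{eq:supp}
\Dl_l\dot S_j=0\ \ (l>j),\qquad
\Dl_l(\mathrm I-\dot S_j)=0\ \ (l<j-1),\qquad
\Dl_lP_N=\Dl_l\ \ (|l|<N).
\end{equation}

From now on $1<p<+\infty$. Since $P_N=\dot S_{N+1}-\dot S_{-N}$, we have
$P_Nu\to u$ in $\mathcal S'$ for $u\in\Sh$, so the blocks $\Dl_ju$ determine
$u$. Also $P_Ng\to g$ in $\Lp^p$ for $g\in\Lp^p$. Indeed, $\dot S_{N+1}$ is an
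approximate identity, and $\nm{\dot S_{-N}g}_p\lesssim2^{-Nn/p'}\nm g_1$ on the
dense subspace $\Lp^1\cap\Lp^p$.

For $s\in\R$, the kernel of $|\D|^s\Dt_j$ is $2^{j(s+n)}\kappa_s(2^j\cdot)$ with
$\kappa_s\in\mathcal S$. Hence Young's inequality gives Bernstein's estimates
\begin{equation}\label{eq:bern}
\nm{|\D|^sw}_p\sim2^{js}\nm w_p,\qquad
\nm w_\infty\lesssim2^{jn/p}\nm w_p\qquad\text{whenever }w=\Dt_jw .
\end{equation}

Let $s\in\R$ and $q\in[1,+\infty]$. The spaces of \cite{Gau24} are the following.
\begin{itemize}
\item $\Bd^s_{p,q}$ is the set of $u\in\Sh$ for which
$\nm u_{\Bd^s_{p,q}}:=\nm{(2^{js}\nm{\Dl_ju}_p)_j}_{\ell^q}$ is finite.
\item $\Hd^{s,p}$ is the set of $u\in\Sh$ for which $\sum_j|\D|^s\Dl_ju$
converges in $\mathcal S'$ to some $g\in\Lp^p$. We then write $|\D|^su:=g$ and
$\nm u_{\Hd^{s,p}}:=\nm g_p$.
\end{itemize}
Since $P_Ng\to g$, the series converges to a given $g\in\Lp^p$ if and only if
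\begin{equation}\label{eq:sob}
\Dl_jg=|\D|^s\Dl_ju\qquad\text{for all }j\in\Z .
\end{equation}
We keep the names of the completeness conditions:
\[
(\mathcal C_{s,p}):\ s<\tfrac np,\qquad\qquad
(\mathcal C_{s,p,q}):\ s<\tfrac np,\ \text{ or }\ s=\tfrac np\text{ and }q=1 .
\]

\begin{lemma}\label{lem:basic}
Let $X$ be $\Hd^{s,p}$ or $\Bd^s_{p,q}$.
\begin{enumerate}
\item $\Bd^s_{p,1}\hookrightarrow X\hookrightarrow\Bd^s_{p,\infty}$.
\item For fixed $N$, $P_N$ is bounded from $\Lp^p$ to $X$ and from $X$ to
$\Lp^\infty$.
\item The $P_N$ are uniformly bounded on $X$. They converge strongly to the
identity, provided $q<+\infty$ in the Besov case.
\item If $u\in\Sh$ and $\nm{P_Nu}_X\le M$ for all $N$, then $u\in X$ and
$\nm u_X\le M$.
\end{enumerate}
\end{lemma}

\begin{proof}
For Besov spaces, (i) is the inclusion $\ell^1\subset\ell^q\subset\ell^\infty$,
while (iii) and (iv) follow from the last identity in \eqref{eq:supp} and the
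uniform $\Lp^p$-bound on $P_N$.

For Sobolev spaces, (i) follows from \eqref{eq:bern} and
\[
\sup_j\nm{|\D|^s\Dl_ju}_p\lesssim\nm{|\D|^su}_p\le\sum_j\nm{|\D|^s\Dl_ju}_p .
\]
Point (iii) holds because $|\D|^sP_Nu=P_N|\D|^su$. In (iv), a subsequence of
$|\D|^sP_Nu$ converges weakly in $\Lp^p$. Its limit $g$ satisfies
\eqref{eq:sob} and $\nm g_p\le M$.

In both cases (ii) follows from (i) and \eqref{eq:bern}, as only finitely many
blocks are involved.
\end{proof}

By (i), convergence in $X$ implies convergence of every block, so any two of
these spaces form a compatible couple. The next lemma is standard, see
\cite[Theorem~2.25]{BCD} for Besov spaces. We include its proof because the
complex method is defined for Banach couples.

\begin{lemma}\label{lem:complete}
The space $\Hd^{s,p}$ is complete under $(\mathcal C_{s,p})$, and
$\Bd^s_{p,q}$ is complete under $(\mathcal C_{s,p,q})$.
\end{lemma}

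\begin{proof}
Let $(u_m)$ be a Cauchy sequence, and put $q=+\infty$ in the Sobolev case. By
Lemma~\ref{lem:basic}(i), $\Dl_ju_m$ has a limit $w_j=\Dt_jw_j$ in $\Lp^p$, and
$(2^{js}\nm{w_j}_p)_j\in\ell^q$. The assumption and \eqref{eq:bern} give
$\sum_{j<0}\nm{w_j}_\infty<+\infty$. For $\varphi\in\mathcal S$, the norm
$\nm{\Dt_j\varphi}_{p'}$ decays faster than any power of $2^{-j}$ as
$j\to+\infty$. Hence $u:=\sum_jw_j$ converges in $\mathcal S'$. It lies in
$\Sh$, because
\[
\nm{\Theta(\lambda\D)u}_\infty
\le\nm{\mathcal F^{-1}\Theta}_1\sum_{2^j\le C_\Theta/\lambda}\nm{w_j}_\infty
\longrightarrow0\qquad(\lambda\to+\infty).
\]
Moreover $\Dl_ju=\lim_m\Dl_j\Dt_ju_m=w_j$. In the Besov case, Fatou's lemma now
gives $u_m\to u$. In the Sobolev case, $|\D|^su_m$ has a limit $g$ in $\Lp^p$,
and $g$ satisfies \eqref{eq:sob}, so again $u_m\to u$.
\end{proof}

The last lemma is needed only for the complex interpolation of Sobolev spaces.
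It is a special case of Mikhlin's theorem, and Appendix~\ref{app} proves it
directly.

\begin{lemma}\label{lem:bip}
For all $g\in\Lp^p$, $\tau\in\R$ and $N\in\mathbb N$, one has
$\nm{|\D|^{i\tau}P_Ng}_p\lesssim e^{|\tau|}\nm g_p$.
\end{lemma}

\subsection{Real and complex interpolation}

\begin{theorem}\label{thm:main}
Let $p,p_0,p_1\in(1,+\infty)$, $q,q_0,q_1\in[1,+\infty]$, $\theta\in(0,1)$, and
let $s_0\neq s_1$ be real. Put
\[
\Big(s,\frac1{p_\theta},\frac1{q_\theta}\Big)
:=(1-\theta)\Big(s_0,\frac1{p_0},\frac1{q_0}\Big)
+\theta\Big(s_1,\frac1{p_1},\frac1{q_1}\Big).
\]
The following identities hold with equivalent norms. First, with no further
assumption,
\begin{equation}\label{eq:real}
(\Hd^{s_0,p},\Hd^{s_1,p})_{\theta,q}
=(\Bd^{s_0}_{p,q_0},\Bd^{s_1}_{p,q_1})_{\theta,q}=\Bd^s_{p,q}.
\end{equation}
The conditions $(\mathcal C_{s_k,p_k})$, $k=0,1$, imply
$(\mathcal C_{s,p_\theta})$ and
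\begin{equation}\label{eq:cH}
[\Hd^{s_0,p_0},\Hd^{s_1,p_1}]_\theta=\Hd^{s,p_\theta}.
\end{equation}
The conditions $(\mathcal C_{s_k,p_k,q_k})$, $k=0,1$, imply
$(\mathcal C_{s,p_\theta,q_\theta})$ and, if $q_\theta<+\infty$,
\begin{equation}\label{eq:cB}
[\Bd^{s_0}_{p_0,q_0},\Bd^{s_1}_{p_1,q_1}]_\theta=\Bd^s_{p_\theta,q_\theta}.
\end{equation}
\end{theorem}

\begin{proof}
\textbf{Step 1: The real identities.} Let $X_k$ be $\Hd^{s_k,p}$ or
$\Bd^{s_k}_{p,q_k}$. Exchanging the endpoints, and $\theta$ with $1-\theta$, we
may assume $s_0<s<s_1$. For $u\in\Sh$, put $t_j:=2^{j(s_0-s_1)}$ and
\[
a_j:=2^{js}\nm{\Dl_ju}_p,\qquad
b_j:=t_j^{-\theta}K(t_j,u)=\inf_{u=u_0+u_1}
\big(2^{j(s-s_0)}\nm{u_0}_{X_0}+2^{j(s-s_1)}\nm{u_1}_{X_1}\big),
\]
with $b_j=+\infty$ if $u\notin X_0+X_1$. As $K(\cdot,u)$ is non-decreasing,
$\nm b_{\ell^q}$ is equivalent to the norm of $u$ in $(X_0,X_1)_{\theta,q}$.

The embeddings $X_k\hookrightarrow\Bd^{s_k}_{p,\infty}$ give $a_j\lesssim b_j$.
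Conversely, take $u_0=u-\dot S_ju$ and $u_1=\dot S_ju$, which both lie in $\Sh$.
The embeddings $\Bd^{s_k}_{p,1}\hookrightarrow X_k$ and \eqref{eq:supp} give
\[
b_j\lesssim\sum_{l\ge j-1}2^{-(l-j)(s-s_0)}a_l+\sum_{l\le j}2^{-(j-l)(s_1-s)}a_l .
\]
The right-hand side is the convolution of $a$ with a summable sequence. So
$\nm b_{\ell^q}\sim\nm a_{\ell^q}$, which is \eqref{eq:real}.

\medskip
\textbf{Step 2: A common setting for the complex identities.} The number
$s-n/p_\theta$ is a strict convex combination of the numbers $s_k-n/p_k\le0$. It
vanishes only if both do, which can occur only in the Besov case with
$q_0=q_1=q_\theta=1$. This proves the assertions on the conditions
$(\mathcal C)$.

In the Sobolev case, set $q_0=q_1=1$. Define $s_z$, $1/p_z$ and $1/q_z$ for
$z\in\mathbb C$ by the formula of the statement, with $z$ in place of $\theta$.
For $r\in\{0,\theta,1\}$, let $X_r$ be $\Hd^{s_r,p_r}$ or $\Bd^{s_r}_{p_r,q_r}$
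according to the case. Let $E_r$ be the space of functions $g=(g_j(x))$ on
$\Z\times\R^n$ normed by
\[
\nm g_{E_r}:=\nm{(\nm{g_j}_{p_r})_j}_{\ell^{q_r}}.
\]
By Lemma~\ref{lem:complete}, $Y:=[X_0,X_1]_\theta$ is a Banach space. We have to
show that $Y=X_\theta$.

For $N\in\mathbb N$, and with $\gamma(z):=e^{(z-\theta)^2}$, define
\begin{align*}
&\text{Besov case:}
&(A_zu)_j&:=\gamma(z)\,2^{js_z}\Dl_jP_Nu,
&R_zg&:=\gamma(z)\sum_j2^{-js_z}\Dt_jP_Ng_j,\\
&\text{Sobolev case:}
&(A_zu)_j&:=\gamma(z)\,\delta_{j0}\,|\D|^{s_z}P_Nu,
&R_zg&:=\gamma(z)\,|\D|^{-s_z}P_Ng_0 .
\end{align*}
In both cases
\begin{equation}\label{eq:AR}
\nm{A_\theta u}_{E_\theta}=\nm{P_Nu}_{X_\theta},\qquad R_\theta A_\theta=P_N^2,
\end{equation}
and, \emph{uniformly in $N$},
\begin{equation}\label{eq:bounds}
\nm{A_{r+it}}_{X_r\to E_r}+\nm{R_{r+it}}_{E_r\to X_r}\lesssim e^{-t^2/2},
\qquad r\in\{0,\theta,1\},\ t\in\R .
\end{equation}
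To see this, note that $|\gamma(r+it)|\le e^{1-t^2}$ and
$s_{r+it}=s_r+it(s_1-s_0)$. The Sobolev case is then Lemma~\ref{lem:bip}. The
Besov case holds because $|2^{js_{r+it}}|=2^{js_r}$ and $\Dl_l\Dt_j=0$ for
$|l-j|>2$.

We also record how these operators depend on $z$ \emph{for fixed $N$}. They have
finitely many non-zero components. The symbol of each is the product of
$\gamma(z)$, of a fixed function in $\mathrm C_c^\infty(\R^n\setminus\{0\})$,
and of $2^{\pm js_z}$ or $|\xi|^{\pm s_z}$. On $\overline S$, the
$\xi$-derivatives of the last factor grow at most polynomially in $z$. Therefore:
\begin{itemize}
\item[$(*)$] each component of $A_z$ and $R_z$ is the convolution with a kernel
that is an entire $\Lp^1$-valued function of $z$, of norm
$O_N(e^{-(\operatorname{Im}z)^2/2})$ on $\overline S$. Moreover
$A_z=A_zP_{N+1}$ and $R_z=P_{N+1}R_z$.
\end{itemize}
The rest of the proof does not distinguish between the two cases.

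\medskip
\textbf{Step 3: $Y\hookrightarrow X_\theta$.} Let $f\in\mathrm F(X_0,X_1)$ and
$h(z):=A_zf(z)=A_zP_{N+1}f(z)$. By $(*)$ and Lemma~\ref{lem:basic}(ii), $h(z)$
is a bounded continuous function on $\Z\times\R^n$. For the supremum norm, $h$
is continuous on $\overline S$, holomorphic in $S$, and has Gaussian decay.

Fix a point of $\Z\times\R^n$ and $\lambda>0$. Cauchy's formula on the strip,
applied to the scalar function $\lambda^{z-\theta}h(z)$, gives
\[
|h(\theta)|\lesssim\lambda^{-\theta}M_0+\lambda^{1-\theta}M_1,
\qquad\text{where }M_k:=\int_\R|h(k+it)|\dd t .
\]
Taking the infimum over $\lambda$, we get
$|h(\theta)|\lesssim M_0^{1-\theta}M_1^\theta$ at every point. By Minkowski's
inequality and \eqref{eq:bounds}, $\nm{M_k}_{E_k}\lesssim\nm f_{\mathrm F}$. So
H\"older's inequality, first in $x$ and then in $j$, yields
\[
\nm{P_Nf(\theta)}_{X_\theta}=\nm{h(\theta)}_{E_\theta}
\lesssim\nm{M_0}_{E_0}^{1-\theta}\nm{M_1}_{E_1}^{\theta}
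\lesssim\nm f_{\mathrm F},
\]
uniformly in $N$. Since $f(\theta)\in X_0+X_1\subset\Sh$,
Lemma~\ref{lem:basic}(iv) gives $f(\theta)\in X_\theta$ with the same bound.

\medskip
\textbf{Step 4: $X_\theta\hookrightarrow Y$.} Call a function on $\Z\times\R^n$
\emph{simple} if it is a finite linear combination of indicators of sets
$\{j\}\times B$, with $B$ of finite measure. Simple functions are dense in
$E_\theta$, because $p_\theta,q_\theta<+\infty$. We claim that, uniformly in $N$,
\begin{equation}\label{eq:simple}
\nm{R_\theta g}_Y\lesssim\nm g_{E_\theta}\qquad\text{for all simple }g .
\end{equation}
We may assume $\nm g_{E_\theta}=1$. Put $c_j:=\nm{g_j}_{p_\theta}$ and
\[
G_j(z):=c_j^{\,q_\theta/q_z}\Big(\frac{|g_j|}{c_j}\Big)^{p_\theta/p_z}
\frac{g_j}{|g_j|}\quad\text{where }g_j\neq0,\qquad G_j(z):=0\quad\text{elsewhere}.
\]
Then $G(\theta)=g$. For $k=0,1$ and $c_j\neq0$, we have
$\nm{G_j(k+it)}_{p_k}=c_j^{q_\theta/q_k}$. Hence $\nm{G(k+it)}_{E_k}=1$, also
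when $q_k=+\infty$. Furthermore, $G(z)$ is a finite sum of fixed simple functions
multiplied by exponentials $e^{\beta z}$ with $\beta\in\R$. By $(*)$ and
Lemma~\ref{lem:basic}(ii), the function $f(z):=R_zG(z)$ is therefore entire with
values in $X_0\cap X_1$, and bounded on $\overline S$. It satisfies
$f(\theta)=R_\theta g$, and $\nm f_{\mathrm F}\lesssim1$ by \eqref{eq:bounds}.
This proves \eqref{eq:simple}.

Now let $u\in X_\theta$ and $\varepsilon>0$. By Lemma~\ref{lem:basic}(iii), there
is $N$ with $\nm{u-P_N^2u}_{X_\theta}<\varepsilon$. Choose a simple $g$ with
$\nm{g-A_\theta u}_{E_\theta}<\varepsilon$, and let $v:=R_\theta g$. From
\eqref{eq:AR}, \eqref{eq:bounds} and \eqref{eq:simple} we obtain
$\nm{u-v}_{X_\theta}\lesssim\varepsilon$ and
$\nm v_Y\lesssim\nm u_{X_\theta}+\varepsilon$. Thus for every $u\in X_\theta$
there is $v\in Y$ with
\[
\nm{u-v}_{X_\theta}\le\tfrac12\nm u_{X_\theta},\qquad
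\nm v_Y\lesssim\nm u_{X_\theta}.
\]
Repeating this with the successive remainders, we write $u=\sum_{m\ge0}v_m$ in
$X_\theta$, with $\nm{v_m}_Y\lesssim2^{-m}\nm u_{X_\theta}$. The series converges
in the Banach space $Y$, and by Step~3 its sum there is $u$. Hence $u\in Y$ and
$\nm u_Y\lesssim\nm u_{X_\theta}$. This proves \eqref{eq:cH} and \eqref{eq:cB}.
\end{proof}

\begin{remark}
Step~1 applies unchanged to a couple made of one Sobolev space and one Besov
space. Steps~2--4 do not use $s_0\neq s_1$, and the assumption
$q_\theta<+\infty$ enters only in Step~4.
\end{remark}

\appendix
\section{Estimates for the heat semigroup}\label{app}

\begin{lemma}\label{lem:heat}
Let $1<p<+\infty$, $f,g\in\mathcal S$, $u:=e^{t\Delta}f$ and $v:=e^{t\Delta}g$.
Then
\[
I:=\int_0^{+\infty}\!\!\int_{\R^n}|\nabla u|\,|\nabla v|\dd x\dd t
\lesssim\nm f_p\nm g_{p'} .
\]
\end{lemma}

\begin{proof}
We may assume $\nm f_p=\nm g_{p'}=\frac12$. On $\mathbb C^2=\R^4$, let
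$\Phi(y):=\rho(|y|)$, where $\rho(0)=0$ and $\rho'(r)=(1-1/r)_+^2$. Then $\Phi$
is of class $\mathrm C^2$, vanishes for $|y|\le1$, and satisfies
$0\le\Phi(y)\le|y|$. The eigenvalues of its Hessian are $\rho''(|y|)$ and
$\rho'(|y|)/|y|$. They are non-negative, and they are at least some $c>0$ when
$2\le|y|\le4$.

For $\lambda>0$, the pair $U_\lambda:=(\lambda^{-1/p}u,\lambda^{-1/p'}v)$ solves
the heat equation, and $|\nabla U_\lambda|^2\ge2\lambda^{-1}|\nabla u||\nabla v|$.
The chain rule gives
\[
(\Delta-\partial_t)\Phi(U_\lambda)
=\sum_{l=1}^n\Phi''(U_\lambda)[\partial_lU_\lambda,\partial_lU_\lambda]
\ge\frac{2c}\lambda\,\mathbf 1_{\{2\le|U_\lambda|\le4\}}\,|\nabla u||\nabla v| .
\]
Since $U_\lambda$ tends to $0$ at infinity, $\Phi(U_\lambda)$ has compact support
in $[0,+\infty)\times\R^n$. Integrating in $(t,x)$ and then in $\lambda$, we find
\begin{equation}\label{eq:flow}
2c\int_0^{+\infty}\!\!\int_{\R^n}
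\Big(\int_{\{\lambda\,:\,2\le|U_\lambda|\le4\}}\frac{\mathrm d\lambda}\lambda\Big)
|\nabla u||\nabla v|\dd x\dd t
\le\int_{\R^n}\int_0^{+\infty}\Phi(U_\lambda(0,x))\dd\lambda\dd x .
\end{equation}

For $t>0$ the function $u(t,\cdot)$ is real analytic and not identically zero, so
$u\neq0$ almost everywhere. At such a point, choose $\lambda_0$ with
$|U_{\lambda_0}|=4$. Then $2\le|U_\lambda|\le4$ for all
$\lambda\in[\lambda_0,2\lambda_0]$. So the left-hand side of \eqref{eq:flow} is
at least $(2c\log2)\,I$.

On the right-hand side, put $\Lambda:=|2f|^p+|2g|^{p'}$, so that
$\int\Lambda=2$ and
\[
|U_\lambda(0,\cdot)|\le\tfrac12(\Lambda/\lambda)^{1/p}
+\tfrac12(\Lambda/\lambda)^{1/p'} .
\]
The integrand vanishes for $\lambda\ge\Lambda$, and the integral of this bound
over $(0,\Lambda)$ is $\frac12(p+p')\Lambda$. Hence $(2c\log2)\,I\le p+p'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bip}]
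As in \cite{Ste70,CD17}, we write the symbol as a Laplace transform. For
$\xi\neq0$,
\[
\int_0^{+\infty}t^{-i\tau/2}|\xi|^2e^{-2t|\xi|^2}\dd t=c_\tau|\xi|^{i\tau},
\qquad c_\tau:=2^{-1+i\tau/2}\,\Gamma(1-i\tau/2).
\]
Since $|\Gamma(1+iy)|^2=\pi y/\sinh(\pi y)\ge e^{-\pi|y|}$, we have
$|c_\tau|\ge\frac12e^{-|\tau|}$. With the notation of Lemma~\ref{lem:heat},
Plancherel's theorem gives
\[
\Big|c_\tau\int_{\R^n}(|\D|^{i\tau}f)\,\overline g\dd x\Big|
=\Big|\int_0^{+\infty}t^{-i\tau/2}\int_{\R^n}\nabla u\cdot\overline{\nabla v}
\dd x\dd t\Big|\le I\lesssim\nm f_p\nm g_{p'} .
\]
Thus $\nm{|\D|^{i\tau}f}_p\lesssim e^{|\tau|}\nm f_p$ for all $f\in\mathcal S$.
Apply this to $f=P_N\varphi$ with $\varphi\in\mathcal S$. The operator
$|\D|^{i\tau}P_N$ has an integrable kernel, so the bound extends to all
$\varphi\in\Lp^p$ by density.
\end{proof}

\end{document}
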